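\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Mshort}{\mathcal{M}^{\kappa}}
\newcommand{\Mladder}{\mathcal{M}^{\mathrm{ladder}}}

\title{Impartial Selection with Logarithmic Loss\\
via Weakly Differentially Private Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study impartial selection, in which $n$ agents approve one another and a
mechanism picks one of them so that no agent can affect her own chance of being
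picked. The additive loss of a mechanism is the worst-case difference between
the largest number of approvals and the expected number received by the winner.
Deterministic mechanisms must lose $n-1$. For randomized mechanisms, the best
bound known to us is $O(n^{2/3}\log^{1/3}n)$, and a constant loss had not been
ruled out. We show that the optimal loss is polylogarithmic: it is $O(\log n)$
and $\Omega(\sqrt{\log n/\log\log n})$. Our mechanism draws candidates from
Hedge distributions of increasing privacy, and then chooses among them while
ignoring at most four ballots. It is exactly impartial for every realization of
its randomness, and it always selects. It applies to all scores of bounded
sensitivity, and for this class its loss is optimal up to a factor of
$O(\log\log n)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

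When a society awards a prize to one of its members, or a committee elects its
chair, the voters are also the candidates. A voter who wants to win may then
withhold her support from a rival. A selection mechanism is \emph{impartial} if
no agent's ballot affects the probability that she herself is selected
\citep{alon2011,holzman2013}. The basic question is how much impartiality costs,
measured by the support that the winner has.

The multiplicative cost is known. An impartial mechanism can guarantee half of
the largest number of approvals in expectation, and no more
\citep{fischer2015}. However, the hard instances have very few approvals, and
the ratio can be made to approach one as the largest number of approvals grows
\citep{bousquet2014}. This led \citet{caragiannis2022} to ask for the optimal
\emph{additive} loss. They gave randomized mechanisms that lose
$O(n^{2/3}\log^{1/3}n)$ for approval ballots, and $O(\sqrt n)$ when each agent
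nominates one other agent. \citet{cembrano2024} then settled the deterministic
case for approval ballots: the trivial loss of $n-1$ cannot be improved. The
randomized case was left open, with neither a constant nor a polynomial loss
excluded.

Differential privacy (DP) is a natural tool here, but its direct use is costly.
To see why, let $q_v$ be proportional to $e^{\eta d_v}$, where $d_v$ is the
number of approvals of agent $v$. Erasing one ballot changes $q_v$ by a factor
of at most $e^{\eta}$. We may therefore compute $q_v$ without the ballot of $v$,
multiply it by $e^{-\eta}$, and select $v$ with that probability. This rule is
impartial. However, it wastes probability of order $\eta$, and each wasted
selection can cost $n-1$. Its loss is $O(\eta^{-1}\log n+\eta n)$, which is
$O(\sqrt{n\log n})$ for the best $\eta$. To do much better, a mechanism must be
exactly impartial while wasting almost nothing, even at a constant privacy
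parameter.

We give such a mechanism. Its loss is $O(\log n)$. It remains impartial even if
its random choices are published before the vote. It also does not need the
scores to be sums of approvals, so it covers peer grading and rules based on
rankings. We complement it with two lower bounds that hold for all randomized
impartial mechanisms.

\subsection{Summary of Contributions and Main Results}\label{subsec:contrib}

We prove four results.
\begin{enumerate}
\item In \S\ref{subsec:design}, we show how to choose impartially and
deterministically from any \emph{stable shortlist}
(Theorem~\ref{thm:shortlist}). This is a system of penalties that change slowly
with the ballots, and under which only a few agents are ever close to winning.

\item In \S\ref{subsec:hedge}, we build a stable shortlist of size four from a
weakly DP sequence of Hedge draws. This gives a universally impartial mechanism
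with loss $O(\log n)$ for every score system of bounded sensitivity, including
approval voting (Theorem~\ref{thm:upper}).

\item In \S\ref{subsec:lower}, we show that every randomized impartial mechanism
for approval voting has loss $\Omega(\sqrt{\log n/\log\log n})$
(Theorem~\ref{thm:approval}). Hence a constant loss is impossible, and the
optimal loss is $(\log n)^{\Theta(1)}$.

\item Also in \S\ref{subsec:lower}, we show that some score systems force a loss
of $\Omega(\log n/\log\log n)$ (Theorem~\ref{thm:general}). Thus
Theorem~\ref{thm:upper} is nearly tight in the generality in which it is stated.
\end{enumerate}

\noindent\textit{Key insight.}
We take our starting point from \citet{huh2024}. They obtain exact incentive
compatibility in online mechanism learning from a sequence of Hedge draws that
are private \emph{one at a time}, together with a safe but inefficient mechanism
that is used rarely. Our problem has a single round, but we can still create a
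sequence by running Hedge on the same ballots with parameters
$\frac12,\frac14,\frac18,\dots$. Taken jointly, these draws have only a constant
privacy parameter, which is too weak for us. Taken one at a time, they become
geometrically more private. So each draw can serve as the fallback for the one
before it. Draw $j$ costs $O(2^j\log n)$, and we will need it with probability
only $O(4^{-j})$.

\medskip\noindent\textit{Algorithm overview.}
We implement each draw by adding Gumbel noise to the scores. The \emph{margin} of
a draw is the distance between its first and third largest noisy scores. We look
for a point in the sequence after which all margins are large, and give small
penalties to the leaders of the draws near that point. A monotone iteration then
finds at most four agents whose ballots are set aside. The remaining ballots
decide which of these agents wins.

\medskip\noindent\textit{Proof overview.}
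The difficulty is that the set of ignored ballots itself depends on the ballots,
including that of the winner. We define this set as a least fixed point, and
show that the winner enters it in the first step, whatever she reports. Her
ballot therefore cannot change it. Both lower bounds rest on a different
observation. We construct instances in which any agent with a high score could
change her ballot and so become indistinguishable from the members of a much
larger group. By impartiality, she wins no more often than a typical member of
that group.

\subsection{Discussion of Most Relevant Works}\label{subsec:relevant}

We discuss the closest works here. Section~\ref{subsec:context} compares the
bounds, and Appendix~\ref{app:related} covers further literature.

The problem is that of \citet{caragiannis2022}. Their mechanisms estimate the
scores from a random sample of the voters, and the sampling error leads to a
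polynomial loss. Our mechanism counts all but four ballots.
\citet{caragiannis2023} obtain a loss of $O(\log^2 n)$ in expectation when the
approvals are drawn independently from a prior. Our bound holds for every
profile.

The twin threshold mechanism of \citet{cembrano2024} is the closest precursor of
our Theorem~\ref{thm:shortlist}. It repeatedly deletes the ballots of agents
above one threshold, and selects only agents above a second, higher threshold.
It loses $O(n^{(1+c)/2})$ when each ballot has $O(n^{c})$ approvals. We borrow
its use of iterated deletion with two thresholds. We apply the thresholds to
penalties instead of approvals, so that the number of deleted ballots stays
constant, and we make the deletion monotone, so that its order does not matter.

The use of DP to control incentives is due to \citet{mcsherry2007}.
\citet{nissim2012} made the guarantee exact by mixing in a commitment mechanism
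that penalizes lies, and \citet{huh2024} showed that weak DP suffices for this
over many rounds. These works do not consider impartial selection. Their penalty
for lying is also unavailable to us, since impartiality asks that all ballots be
\emph{equally} good for their author. In our construction,
Theorem~\ref{thm:shortlist} takes its place.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:prelim}

This section fixes the notions from mechanism design and privacy that we use.

\paragraph{Notation and assumptions.}
We write $[n]:=\{1,\dots,n\}$ and assume $n\ge3$. Agent $i\in[n]$ submits a
ballot $x_i$ from a set $B_i$ that contains a blank ballot $\bot$. For a profile
$x=(x_1,\dots,x_n)$ and $S\subseteq[n]$, let $x^{-S}$ be the profile in which the
ballots of $S$ are replaced by $\bot$, and let $x^{-i}:=x^{-\{i\}}$. A real
function $F$ of the profile is \emph{stable} if $|F(x)-F(x^{-i})|\le1$ for all
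$x$ and $i$. In that case, $|F(x)-F(x^{-S})|\le|S|$. Maxima, minima and other
order statistics of finitely many stable functions are stable, and so is any
$1$-Lipschitz function of a stable function.

\subsection{Selection Mechanisms}

A \emph{mechanism} $p$ assigns to each profile $x$ probabilities $p_v(x)\ge0$
with $\sum_v p_v(x)\le1$. With the remaining probability, it selects nobody.

\begin{definition}[Impartiality]
A mechanism is \emph{impartial} if $p_v(x)=p_v(x')$ whenever $x$ and $x'$ differ
only in the ballot of $v$. It is \emph{universally impartial} if it is a lottery,
independent of the profile, over deterministic impartial mechanisms.
\end{definition}

Our mechanism is universally impartial and always selects. Our lower bounds
assume only impartiality.

\subsection{Differential Privacy}

A map $q$ from profiles to distributions on $[n]$ is \emph{$\eta$-DP} if
$e^{-\eta}q_v(x)\le q_v(x^{-i})\le e^{\eta}q_v(x)$ for all $x$, $i$ and $v$; see
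\citet{dwork2014}. The next definition is that of \citet{huh2024}, except that
each term has its own parameter.

\begin{definition}[Weak DP sequence]
Maps $q^{(1)},\dots,q^{(L)}$ form a \emph{weak $(\eta_1,\dots,\eta_L)$-DP
sequence} if $q^{(j)}$ is $\eta_j$-DP for every $j$.
\end{definition}

The \emph{Hedge} distribution, or exponential mechanism, for scores
$d_1,\dots,d_n$ gives agent $v$ a probability proportional to $e^{\eta d_v}$. It
is the law of the agent who maximizes $d_v+\gamma_v/\eta$, where the $\gamma_v$
are independent standard Gumbel variables, $\Pr(\gamma_v\le t)=\exp(-e^{-t})$.
We use its privacy in the following form: a private draw rarely has three
near-winners. The proof, a standard argument (cf.\ \citealp{miller2015}), is in
Appendix~\ref{app:upper}.

\begin{proposition}[Margin of a Hedge draw]\label{prop:margin}
Let $d_1,\dots,d_n\in\mathbb R$ and $\eta>0$. Let $\mu$ be the largest of the
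numbers $d_v+\gamma_v/\eta$ minus the third largest. Then
$\Pr(\mu\le r)\le(\eta r)^2$ for all $r\ge0$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Impartial Selection with Additive Loss}\label{sec:problem}

We now state the problem and the limits on what any mechanism can achieve.

\subsection{Scores and Loss}

\begin{definition}[Score system]\label{def:score}
A \emph{score system} consists of ballot sets $B_1,\dots,B_n$ and functions
$d_v:\prod_iB_i\to[0,n]$, for $v\in[n]$, such that $d_u-d_v$ is stable for all
$u$ and $v$.
\end{definition}

\noindent\textbf{Approval voting.}
This is the main example. A ballot $x_i$ is a subset of $[n]\setminus\{i\}$, the
blank ballot is $\emptyset$, and $d_v(x):=|\{i:v\in x_i\}|$. Each ballot
contributes $-1$, $0$ or $1$ to $d_u-d_v$, so this is a score system.

\medskip\noindent\textbf{Loss.}
Let $\Delta(x):=\max_vd_v(x)$. The \emph{loss} of a mechanism $p$ is
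\[
\Loss(p):=\sup_x\Big(\Delta(x)-\sum_{v\in[n]}p_v(x)\,d_v(x)\Big).
\]
In particular, selecting nobody yields a score of zero.

\subsection{The Unavoidable Loss}\label{subsec:lower}

Our first lower bound shows that the loss must grow with $n$, even for approval
voting.

\begin{theorem}\label{thm:approval}
Let $K\ge2$ be an integer and $n\ge(33K)^{2K^2}$. Every impartial mechanism for
approval voting with $n$ agents has loss at least $(K-1)/2$. Hence the loss is
$\Omega(\sqrt{\log n/\log\log n})$.
\end{theorem}

\noindent\textit{Proof sketch:}
Each candidate has a random type, which sets the probability with which she
withholds each of her approvals. Additional voters adjust the scores, so that
each score equals a term that depends on the type plus noise from $K$
\emph{phantom} ballots, one of each type. From the other ballots, one can recover
only the sum of an agent's withheld approvals and the phantoms. She can therefore
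exchange types with a phantom without changing the law of the other ballots. We
choose the parameters so that almost every agent near the top has an exchange
that places her in a class $\Omega(K)$ times larger than her own. The full proof
is in Appendix~\ref{app:approval}.

\medskip
For general score systems, the bound improves almost quadratically.

\begin{theorem}\label{thm:general}
Let $K\ge1$ be an integer and $n\ge2(2K)^K$. There is a score system with $n$
agents and finite ballot sets for which every impartial mechanism has loss at
least $K/4$. Hence some score systems force a loss of
$\Omega(\log n/\log\log n)$.
\end{theorem}

\noindent\textit{Proof sketch:}
We place the agents on levels whose sizes grow by a factor of $2K$, and let each
agent move herself down one level. This limits the probability of each of the top
$K$ levels to $1/(2K)$ on average. To make the levels into stable scores, we let
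each ballot record its author's moves modulo two. The full proof is in
Appendix~\ref{app:general}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Method}\label{sec:method}

In \S\ref{subsec:design}, we reduce impartial selection to the construction of a
stable shortlist. In \S\ref{subsec:hedge}, we construct one from Hedge. We
discuss the result in \S\ref{subsec:context} and \S\ref{subsec:limits}.

\subsection{Designing Impartial Mechanisms}\label{subsec:design}

\paragraph{Stable shortlists.}
We describe how far agent $v$ is from being an acceptable winner by a penalty
$\kappa_v(x)$. This penalty may depend on her own ballot.

\begin{definition}[Stable shortlist]\label{def:shortlist}
For an integer $k\ge1$, a \emph{stable $k$-shortlist} is a family
$\kappa=(\kappa_v)_{v\in[n]}$ of stable functions such that, at every profile
$x$,
\begin{enumerate}
\item[(S1)] at least one agent has $\kappa_v(x)\le0$, and
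\item[(S2)] at most $k$ agents have $\kappa_v(x)\le2k$.
\end{enumerate}
\end{definition}

\paragraph{Impartiality via least fixed points.}
The mechanism ignores the ballots of agents with small penalties. Each time it
ignores one more ballot, it relaxes the threshold by one, so that an ignored
ballot is never reinstated.

\begin{definition}[Shortlist mechanism]\label{def:mech}
Given a stable $k$-shortlist $\kappa$ and a profile $x$, let
\begin{equation}\label{eq:phi}
\Phi_x(S):=\big\{v\in[n]:\kappa_v(x^{-S})\le k+|S|\big\}.
\end{equation}
The mechanism $\Mshort$ starts from $S=\emptyset$ and replaces $S$ by $\Phi_x(S)$
until $S$ no longer changes. It then selects the agent of smallest index among
those with $\kappa_v(x^{-S})\le0$.
\end{definition}

\begin{theorem}\label{thm:shortlist}
For every stable $k$-shortlist $\kappa$, the mechanism $\Mshort$ stops after at
most $k+1$ evaluations of $\Phi_x$, with $|S|\le k$. It is impartial, and at
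every profile $x$ it selects an agent $w$ with $\kappa_w(x)\le k$.
\end{theorem}

\noindent\textit{Proof sketch:}
The map $\Phi_x$ is monotone, so the iteration finds its least fixed point. The
winner has penalty at most $k$ under every ballot that she could cast, so she
belongs to the least fixed point under each of them. On sets that contain her,
$\Phi_x$ does not depend on her ballot. Hence all of these least fixed points
coincide. The full proof is in Appendix~\ref{app:shortlist}.

\subsection{Impartial Selection via Hedge}\label{subsec:hedge}

It remains to find a shortlist whose members have high scores. A single Hedge
draw does not suffice, because (S2) must hold at \emph{every} profile, including
those at which many noisy scores are nearly tied. At such profiles, we pass to a
more private draw.

\paragraph{A ladder of Hedge draws.}
Fix a score system and let $L:=\lceil\log_2n\rceil$. Draw independent standard
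Gumbel variables $\gamma_{j,v}$ for $j\in[L]$ and $v\in[n]$. The \emph{noisy
score} and the \emph{deficit} of agent $v$ in draw $j$ are
\[
s_{j,v}(x):=d_v(x)+2^j\gamma_{j,v},
\qquad
\delta_{j,v}(x):=\max_{u\in[n]}\big(s_{j,u}(x)-s_{j,v}(x)\big).
\]
The leader of draw $j$ is $v$ with probability
$\big(\sum_u\exp(2^{-j}(d_u-d_v))\big)^{-1}$. Since each $d_u-d_v$ is stable, the
leaders form a weak $(2^{-1},\dots,2^{-L})$-DP sequence. The \emph{margin}
$\mu_j(x)$ is the third smallest of the deficits in draw $j$. We end the ladder
with a draw that ignores the ballots and commits to agent $1$: we set
$\delta_{L+1,1}:=0$, and $\delta_{L+1,v}:=9$ for $v\ne1$.

\paragraph{Choosing a draw.}
The following quantity measures how far along the ladder the small margins
extend:
\begin{equation}\label{eq:tau}
\tau(x):=\max\Big\{0,\ \max_{j\in[L]}\big(20j-\mu_j(x)\big)\Big\}.
\end{equation}
We aim for a draw $j$ with $20j-\tau(x)\in[20,40]$. Let $h_j(x)$ be the distance
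from $20j-\tau(x)$ to this interval, and define
\begin{equation}\label{eq:kappa}
\kappa_v(x):=\min_{j\in[L+1]}\max\big\{\delta_{j,v}(x),\,h_j(x)\big\}.
\end{equation}
An agent thus has a small penalty if she nearly leads a draw that is nearly the
right one.

\begin{lemma}\label{lem:ladder}
For every realization of the Gumbel variables, \eqref{eq:kappa} is a stable
$4$-shortlist.
\end{lemma}

\noindent\textbf{The ladder mechanism:}
The mechanism $\Mladder$ draws the Gumbel variables and then runs $\Mshort$ with
the penalties \eqref{eq:kappa} and $k=4$. It evaluates the scores at no more than
five profiles, and uses $O(n\log n)$ further arithmetic operations. Our main
theorem bounds its loss.

\begin{theorem}\label{thm:upper}
For every score system with $n$ agents, $\Mladder$ is universally impartial,
always selects an agent, and satisfies
\[
\Loss(\Mladder)\le4+1800\,(\ln n+3)=O(\log n).
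\]
\end{theorem}

\noindent\textit{Proof sketch:}
Impartiality follows from Lemma~\ref{lem:ladder} and
Theorem~\ref{thm:shortlist}. The winner nearly leads some draw $j$, which costs
about $2^j\log n$. For a large $j$ to be used, some draw $i\ge j-2$ must have a
small margin. By Proposition~\ref{prop:margin}, applied to each draw separately,
this has probability $O(4^{-j})$. The costs therefore form a geometric series.
The lemma and the theorem are proved in Appendix~\ref{app:upper}.

\medskip
It matters that the margin is measured to the third agent. The gap between the
first two agents of draw $j$ can be small with probability of order $2^{-j}$, and
the same calculation would then charge all $L$ draws equally.

\subsection{Discussion I: Contextualizing the Loss Bound}\label{subsec:context}

Table~\ref{tab:bounds} compares our results with the best earlier bounds known to
us. The deterministic bounds are from \citet{cembrano2024}, and the earlier
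randomized bounds are from \citet{caragiannis2022}.

\begin{table}[h]
\centering\small
\begin{tabular}{lcccc}
\toprule
& Deterministic & \multicolumn{3}{c}{Randomized}\\
\cmidrule(l){3-5}
Ballots & & Earlier & Our upper bound & Our lower bound\\
\midrule
Approval & exactly $n-1$ & $O(n^{2/3}\log^{1/3}n)$ & $O(\log n)$
& $\Omega\big(\sqrt{\log n/\log\log n}\big)$\\
Single nomination & $O(\sqrt n)$ & $O(\sqrt n)$ & $O(\log n)$ & --\\
Worst score system & $\Theta(n)$ & -- & $O(\log n)$
& $\Omega(\log n/\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Additive loss of impartial mechanisms.}\label{tab:bounds}
\end{table}

\citet{caragiannis2022} also prove a lower bound of $\Omega(\sqrt n)$ for a
restricted class, which they call strong sample mechanisms.
Theorem~\ref{thm:upper} shows that this barrier does not extend to all impartial
mechanisms. For approval voting, it also gives an exponential separation between
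deterministic and randomized mechanisms. Every deterministic mechanism in our
lottery loses $n-1$ on some profile, yet no profile is bad for many of them.

\subsection{Discussion II: Limitations and Extensions}\label{subsec:limits}

Our bounds show that the optimal loss for approval voting is polylogarithmic, but
they do not determine the exponent, which lies between $\frac12$ and $1$. For
general score systems, a factor of $\log\log n$ remains. By
Theorem~\ref{thm:general}, any improvement of the exponent for approval voting
must use more than the stability of the scores. Our lower bounds do not cover
single nominations, where a constant loss may still be possible.

We have not optimized constants, and the bound in Theorem~\ref{thm:upper} is
informative only for large $n$. As usual for randomized mechanisms, that bound
assumes that the profile does not depend on the noise. Impartiality needs no such
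assumption.

Finally, suppose that one ballot can change a difference of scores by $c\ge1$,
and that the scores lie in $[0,cn]$. Dividing the scores by $c$ gives a loss of
$O(c\log n)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application Examples}\label{sec:examples}

We apply Theorem~\ref{thm:upper} to three other kinds of ballots. In each case,
it suffices to check Definition~\ref{def:score}.

\subsection{Nominations for a Prize}

In the model of \citet{holzman2013}, each agent nominates exactly one other
agent, and the prize must be awarded. These profiles are a subset of the approval
profiles, and the restriction of an impartial mechanism is impartial. Blank
ballots occur only inside the computation of $\Mladder$.

\paragraph{Loss bound.}
The prize is always awarded, and its recipient has, in expectation, at most
$O(\log n)$ fewer nominations than the most nominated agent.

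\subsection{Peer Grading}

Each agent $i$ gives each other agent $v$ a grade $x_{iv}\in[0,1]$, and
$d_v(x):=\sum_{i\ne v}x_{iv}$. The blank ballot gives every agent zero. One
ballot contributes at most one to $|d_u-d_v|$, so this is a score system. It
includes Borda scores, scaled to $[0,1]$.

\paragraph{Loss bound.}
The mean grade of the winner is, in expectation, within $O((\log n)/n)$ of the
best mean grade. Approvals are a special case of grades, so by
Theorem~\ref{thm:approval} no impartial mechanism achieves $O(1/n)$.

\subsection{Pairwise Majorities}

Each agent ranks the other agents, or abstains. Let $M_{vu}(x)$ be the number of
agents outside $\{u,v\}$ who rank $v$ above $u$, minus the number who rank $u$
above $v$. The maximin score $d_v(x):=\frac12\big(n+\min_{u\ne v}M_{vu}(x)\big)$
is not a sum over ballots. However, it lies in $[0,n]$ and changes by at most
$\frac12$ when a ballot is erased, so it defines a score system.

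\paragraph{Loss bound.}
Suppose that some agent beats every other agent by a majority of at least $t>0$.
Her score is at least $(n+t)/2$, and all other scores are at most $(n-t)/2$. By
Theorem~\ref{thm:upper} and Markov's inequality, she is selected with probability
$1-O((\log n)/t)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}\label{sec:summary}

The additive loss of randomized impartial selection is polylogarithmic in the
number of agents: it cannot be constant, and it need not be polynomial. The upper
bound comes from a weakly private sequence of Hedge draws, in which each draw
backs up the previous one, together with a fixed-point rule that makes the choice
exactly impartial. The same mechanism works for all scores of bounded
sensitivity, and for that class it is optimal up to a factor of $O(\log\log n)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
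%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newpage
\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:shortlist}}\label{app:shortlist}

\noindent\textbf{Theorem~\ref{thm:shortlist}} (restated).
\emph{For every stable $k$-shortlist $\kappa$, the mechanism $\Mshort$ stops
after at most $k+1$ evaluations of $\Phi_x$, with $|S|\le k$. It is impartial,
and at every profile $x$ it selects an agent $w$ with $\kappa_w(x)\le k$.}

\begin{proof}
\textit{The iteration.}
Let $S\subseteq T$. By stability,
$\kappa_v(x^{-T})\le\kappa_v(x^{-S})+|T|-|S|$, and hence
$\Phi_x(S)\subseteq\Phi_x(T)$. So $\Phi_x$ is monotone, and its iterates from
$\emptyset$ form an increasing chain. If $|S|\le k$, then every $v\in\Phi_x(S)$
has $\kappa_v(x^{-S})\le2k$, so $|\Phi_x(S)|\le k$ by (S2) at the profile
$x^{-S}$. Every set in the chain therefore has at most $k$ elements, and the
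chain grows at most $k$ times. Let $S(x)$ be its final set. By monotonicity and
induction along the chain,
\begin{equation}\label{eq:least}
\Phi_x(T)=T\quad\Longrightarrow\quad S(x)\subseteq T.
\end{equation}

\textit{The winner.}
Write $S:=S(x)$. By (S1) at $x^{-S}$, the mechanism selects some agent $w$, and
$\kappa_w(x^{-S})\le0$. Hence $w\in\Phi_x(S)=S$, and $\kappa_w(x)\le|S|\le k$ by
stability.

\textit{Impartiality.}
Let $y$ differ from $x$ only in the ballot of $w$, and write $S':=S(y)$. For every
set $T$ that contains $w$, we have $y^{-T}=x^{-T}$, and thus
\begin{equation}\label{eq:agree}
\Phi_y(T)=\Phi_x(T).
\end{equation}
Taking $T=S$ gives $\Phi_y(S)=S$, so $S'\subseteq S$ by \eqref{eq:least} for $y$.
For the reverse inclusion, stability gives
\[
\kappa_w(y)\le\kappa_w(y^{-S})+|S|=\kappa_w(x^{-S})+|S|\le k.
\]
Hence $w\in\Phi_y(\emptyset)\subseteq S'$. We may therefore take $T=S'$ in
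\eqref{eq:agree}, which gives $\Phi_x(S')=S'$, and so $S\subseteq S'$ by
\eqref{eq:least}. It follows that $y^{-S'}=x^{-S}$, and $w$ is also selected at
$y$.

Thus an agent who is selected under one of her ballots is selected under all of
them, which is impartiality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\noindent\textbf{Theorem~\ref{thm:upper}} (restated).
\emph{For every score system with $n$ agents, $\Mladder$ is universally
impartial, always selects an agent, and has loss at most $4+1800(\ln n+3)$.}

\medskip
We use Lemma~\ref{lem:ladder} and Proposition~\ref{prop:margin}, which are proved
at the end of this appendix.

\begin{proof}
By Lemma~\ref{lem:ladder} and Theorem~\ref{thm:shortlist}, each realization of
the noise gives a deterministic impartial mechanism that always selects. It
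remains to bound the loss. Fix a profile $x$, which we omit from the notation,
and an agent $v^\star$ with $d_{v^\star}=\Delta$. Define
\[
R_j:=\max_{v\in[n]}\,(\gamma_{j,v}-\gamma_{j,v^\star})\ge0\quad(j\in[L]),
\qquad R_{L+1}:=1,
\]
and let $A_j$ be the event that $\tau\ge20j-44$.

\textit{The loss for fixed noise.}
The winner $w$ has $\kappa_w\le4$. So there is a $j\in[L+1]$ with
$\delta_{j,w}\le4$ and $h_j\le4$. The second inequality gives $20j-\tau\le44$, so
$A_j$ occurs. If $j\le L$, the first inequality gives
$s_{j,v^\star}-s_{j,w}\le4$, and hence $\Delta-d_w\le4+2^jR_j$. If $j=L+1$, then
$\Delta-d_w\le n\le2^jR_j$. In both cases,
\begin{equation}\label{eq:pathwise}
\Delta-d_w\le4+\sum_{j=1}^{L+1}2^jR_j\,\ind[A_j].
\end{equation}

\textit{The probability of $A_j$.}
Let $j\ge3$, so that $20j-44>0$. By \eqref{eq:tau}, the event $A_j$ implies that
$\mu_i\le20(i-j)+44$ for some $i\in[L]$. Margins are nonnegative, so $i=j-2+a$
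for an integer $a\ge0$, and the condition reads $\mu_i\le20a+4$. We apply
Proposition~\ref{prop:margin} to draw $i$ with $\eta=2^{-i}$, and take a union
bound:
\begin{equation}\label{eq:tail}
\Pr(A_j)\le\sum_{a\ge0}\frac{(20a+4)^2}{4^{\,j-2+a}}
=\frac{16}{4^{j}}\Big(400\cdot\frac{20}{27}+160\cdot\frac49+16\cdot\frac43\Big)
\le\frac{9^4}{4^{j}}.
\end{equation}
For $j\le2$, the final bound exceeds one and holds trivially.

\textit{The size of $R_j$.}
The difference of two independent standard Gumbel variables exceeds $t$ with
probability $1/(1+e^t)\le e^{-t}$. A union bound gives
$\Pr(R_j>\ln n+t)\le e^{-t}$ for $j\in[L]$ and $t\ge0$. So $R_j$ is
stochastically dominated by $\ln n$ plus a standard exponential variable, whose
fourth moment is $24$. By Minkowski's inequality,
\begin{equation}\label{eq:moment}
\E[R_j^4]^{1/4}\le\ln n+3.
\end{equation}
This also holds for $j=L+1$.

\textit{Conclusion.}
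The variable $R_j$ and the event $A_j$ may be dependent, so we use H\"older's
inequality. By \eqref{eq:tail} and \eqref{eq:moment},
\[
\E\big[R_j\,\ind[A_j]\big]\le\E[R_j^4]^{1/4}\,\Pr(A_j)^{3/4}
\le729\,(\ln n+3)\,2^{-3j/2}.
\]
Taking expectations in \eqref{eq:pathwise}, and using
$\sum_{j\ge1}2^{-j/2}=1+\sqrt2$, we obtain
\[
\E[\Delta-d_w]\le4+729\,(1+\sqrt2)(\ln n+3)\le4+1800\,(\ln n+3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Fix the noise. Each $s_{j,u}-s_{j,v}$ equals $d_u-d_v$ plus a constant, so it is
stable. By the closure properties in \S\ref{sec:prelim}, the functions
$\delta_{j,v}$, $\mu_j$, $\tau$, $h_j$ and $\kappa_v$ are stable in turn. Now fix
a profile.

For (S1), let $j:=\lceil\tau/20\rceil+1$. Since $0\le\tau\le20L$, we have
$j\in[L+1]$. Moreover, $20j-\tau\in[20,40)$, so $h_j=0$. Some agent $v$ has
$\delta_{j,v}=0$, and she has $\kappa_v=0$.

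For (S2), suppose that $\kappa_v\le8$. Then some $j$ has $\delta_{j,v}\le8$ and
$h_j\le8$, and the latter means that $12\le20j-\tau\le48$. This interval has
length less than $40$, so at most two values of $j$ qualify. If such a $j$ is at
most $L$, then \eqref{eq:tau} gives $\mu_j\ge20j-\tau\ge12$, so at most two agents
have deficit at most $8$ in draw $j$. If $j=L+1$, only one agent does. Hence at
most four agents have $\kappa_v\le8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
Let $s_v:=d_v+\gamma_v/\eta$. The function $y\mapsto1-e^{-y}$ is concave and
vanishes at zero, so $1-e^{-cy}\ge c(1-e^{-y})$ for $c\in[0,1]$ and $y\ge0$. With
$c=e^{-\eta r}$ and $y=e^{-\eta(t-d_v)}$, this is the privacy inequality
$\Pr(s_v>t+r)\ge e^{-\eta r}\Pr(s_v>t)$. Hence, for every real $t$,
\begin{equation}\label{eq:hazard}
\Pr(t<s_v\le t+r)\le\eta r\,\Pr(s_v>t).
\end{equation}
For a pair $\{u,v\}$, let $t_{uv}$ be the largest noisy score outside the pair.
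The variables $s_u$, $s_v$ and $t_{uv}$ are independent. Conditioning on $t_{uv}$
and using \eqref{eq:hazard} twice gives
\[
\Pr\big(s_u,s_v\in(t_{uv},t_{uv}+r]\big)\le(\eta r)^2\,\Pr\big(s_u,s_v>t_{uv}\big).
\]
We sum over all pairs. Ties have probability zero, so the left sides add up to
$\Pr(\mu\le r)$, and the probabilities on the right add up to one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:approval}}\label{app:approval}

\noindent\textbf{Theorem~\ref{thm:approval}} (restated).
\emph{Let $K\ge2$ be an integer and $n\ge(33K)^{2K^2}$. Every impartial mechanism
for approval voting with $n$ agents has loss at least $(K-1)/2$.}

\begin{proof}
Fix an impartial mechanism $p$. For $g\in[K]$, set
\[
b:=33K,\qquad \rho_g:=b^{-2g},\qquad N_g:=b^{2g^2-g},\qquad N:=\sum_{g=1}^KN_g.
\]
Then $N_1=b$ and $N_{g+1}/N_g=b^{4g+1}$. Since $N\le2b^{2K^2-K}$, we have
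$2N+3K\le b^{2K^2}\le n$. We designate $N$ agents as \emph{candidates} and $N+3K$
others as \emph{supporters}. All remaining agents cast blank ballots. Only
candidates will receive approvals.

\medskip\noindent\textit{Step 1: a family of random profiles.}
For a list $P=(P_1,\dots,P_K)\in[K]^K$ of phantom types, the distribution $\D_P$
is defined as follows.
\begin{enumerate}
\item Each candidate $u$ draws a \emph{type} $g_u$, equal to $g$ with probability
$N_g/N$. She also draws a \emph{bonus} $J_u$, which is a sum of $K$ Bernoulli
variables with means $\rho_{P_1},\dots,\rho_{P_K}$. All of these draws are
independent.
\item Given these draws, for each ordered pair of distinct candidates $(v,u)$ we
draw an independent Bernoulli variable $z_{vu}$ with mean $\rho_{g_v}$. Candidate
$v$ approves exactly those candidates $u\ne v$ with $z_{vu}=0$.
\item For each candidate $u$, let
$a_u:=2K-2g_u+J_u+\sum_{v\ne u}z_{vu}$, an integer between $0$ and $N+3K$. The
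$i$-th supporter approves exactly those candidates $u$ with $a_u\ge i$.
\end{enumerate}
Candidate $u$ receives $N-1-\sum_{v\ne u}z_{vu}$ approvals from candidates and
$a_u$ from supporters. Hence
\begin{equation}\label{eq:score}
d_u=D-2g_u+J_u,\qquad\text{where }D:=N-1+2K.
\end{equation}
We call $(g_u,J_u)$ the \emph{class} of $u$. Let $\pi_P(j)>0$ be the probability
that a bonus equals $j\in\{0,\dots,K\}$. Let $m_P(g,j)$ be the probability, over
$x\sim\D_P$ and the mechanism, that a candidate of class $(g,j)$ is selected.
Summing over the candidates $v$, we have
\begin{equation}\label{eq:mass}
m_P(g,j)=\frac{N_g\,\pi_P(j)}{N}\sum_{v}\E_{\D_P}\big[p_v(x)\,\big|\,g_v=g,\ J_v=j\big].
\end{equation}

\noindent\textit{Step 2: exchanging types with a phantom.}
From now on, $P:=(1,2,\dots,K)$. Let $(g,j)$ and $(g',j')$ be classes with
$j-2g=j'-2g'$, and let $P'$ be obtained from $P$ by replacing the entry $g'$ with
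$g$. We claim that
\begin{equation}\label{eq:exchange}
m_P(g,j)\le\frac{N_g\,\pi_P(j)}{N_{g'}\,\pi_{P'}(j')}.
\end{equation}

Fix a candidate $v$. The ballots of all agents other than $v$ are determined, in
a way that does not depend on the phantom list, by
\begin{enumerate}
\item[(a)] the types $g_w$ and the variables $z_{wu}$, for candidates $w\ne v$
and $u\ne w$;
\item[(b)] the sums $J_u+z_{vu}$, for candidates $u\ne v$; and
\item[(c)] the number $J_v-2g_v$.
\end{enumerate}
Compare $\D_P$ conditioned on $v$ having class $(g,j)$ with $\D_{P'}$ conditioned
on $v$ having class $(g',j')$. Item (c) is the same constant in both, and (a) has
the same law in both. In both, the sums in (b) are independent of each other and
of (a). Each is a sum of $K+1$ independent Bernoulli variables. Their means are
indexed by the entries of $P$ together with $g$ in the first case, and by the
entries of $P'$ together with $g'$ in the second. These two multisets are equal.

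Hence the ballots of the other agents have the same law in both cases. By
impartiality, $p_v(x)$ is a function of those ballots, so the two conditional
expectations of $p_v(x)$ agree. By \eqref{eq:mass}, $m_P(g,j)$ equals
$m_{P'}(g',j')$ times the right side of \eqref{eq:exchange}. The claim follows
because $m_{P'}(g',j')\le1$.

\medskip\noindent\textit{Step 3: estimating the bonuses.}
Let $q:=b^{-2}$. A union bound over sets of $j$ phantoms gives
\begin{equation}\label{eq:piupper}
\pi_P(j)\le\sum_{1\le k_1<\dots<k_j}q^{k_1+\dots+k_j}
=\prod_{i=1}^j\frac{q^i}{1-q^i}\le2\,b^{-j(j+1)},
\end{equation}
where the sum runs over all increasing sequences of positive integers, and we
used $\prod_{i}(1-q^i)\ge1-q/(1-q)\ge\frac12$. For a lower bound, consider the
event that exactly the first $j'$ phantoms of $P'$ contribute. Since
$\prod_k(1-\rho_{P'_k})\ge1-Kq\ge\frac12$,
\begin{equation}\label{eq:pilower}
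\pi_{P'}(j')\ge\frac12\prod_{k=1}^{j'}\rho_{P'_k}
=\frac12\,b^{-j'(j'+1)+2(g'-g)\ind[j'\ge g']}.
\end{equation}

\noindent\textit{Step 4: most classes are rarely selected.}
Call a class $(g,j)$ \emph{low} if $g=K$ and $j\le K-1$. Every other class falls
into one of three cases.

\smallskip\noindent\textbf{Case $j\le g-1$ and $g\le K-1$.}
Take $(g',j')=(g+1,j+2)$, and note that $j'\le K$. Let $t:=g-j\ge1$. Then
$j'\ge g'$ exactly when $t=1$. By \eqref{eq:exchange}--\eqref{eq:pilower},
$m_P(g,j)\le4b^{\lambda}$, where
\[
\lambda=-(4g+1)-j(j+1)+(j+2)(j+3)-2\cdot\ind[t=1]
=5-4t-2\cdot\ind[t=1]\le-t.
\]

\noindent\textbf{Case $j\ge g$ and $g\ge2$.}
Take $(g',j')=(g-1,j-2)$, and note that $j'\ge0$. Let $t:=j-g+1\ge1$. Then
$j'\ge g'$ exactly when $t\ge2$. In the same way, $m_P(g,j)\le4b^{\lambda}$,
where
\[
\lambda=(4g-3)-j(j+1)+(j-2)(j-1)+2\cdot\ind[t\ge2]
=3-4t+2\cdot\ind[t\ge2]\le-t.
\]

\noindent\textbf{Case $j\ge g=1$.}
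Let $t:=j-g+1=j$. By \eqref{eq:mass}, \eqref{eq:piupper} and $p_v\le1$, we have
$m_P(1,j)\le N_1\pi_P(j)\le2b^{1-j(j+1)}\le4b^{-t}$.

\smallskip
For each $g$, each value of $t$ occurs for at most two values of $j$. So the
probability of selecting a candidate whose class is not low is at most
\[
2K\sum_{t\ge1}4b^{-t}=\frac{8K}{b-1}\le\frac14.
\]

\noindent\textit{Step 5: the loss.}
By \eqref{eq:score}, a candidate of a low class has score at most $D-K-1$. The
same bound holds for the score zero, which results from selecting a non-candidate
or nobody. So the mechanism obtains a score of at most $D-K-1$ with probability at
least $\frac34$. On the other hand, some candidate has type $1$ with probability
$1-(1-b/N)^N\ge1-e^{-b}\ge\frac34$, and in that case $\Delta\ge D-2$. Both events
occur with probability at least $\frac12$, and then the score obtained is at least
$K-1$ below $\Delta$. It never exceeds $\Delta$. The expected shortfall under
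$\D_P$ is therefore at least $(K-1)/2$, and so is the shortfall at some profile.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\noindent\textbf{Theorem~\ref{thm:general}} (restated).
\emph{Let $K\ge1$ be an integer and $n\ge2(2K)^K$. There is a score system with
$n$ agents and finite ballot sets for which every impartial mechanism has loss at
least $K/4$.}

\begin{proof}
Let $n_j:=(2K)^j$ for $0\le j<K$, and $n_K:=n-\sum_{j<K}n_j\ge(2K)^K$.

\medskip\noindent\textit{Step 1: a graph of labelings.}
Let $Z$ be the set of labelings $\ell:[n]\to\{0,\dots,K\}$ that give label $j$ to
exactly $n_j$ agents, for every $j$. For $\ell\in Z$ and an agent $v$ with
$\ell(v)<K$, let $\ell^v$ be obtained by increasing the label of $v$ by one. For
$0\le j<K$, let $Y_j:=\{\ell^v:\ell\in Z,\ \ell(v)=j\}$. The sets
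$Z,Y_0,\dots,Y_{K-1}$ are disjoint, because their label counts differ. Let $H$ be
the bipartite graph on their union that has an edge of \emph{color} $v$ between
$\ell$ and $\ell^v$, for all such $\ell$ and $v$.

Each node of $Z$ has $n_j$ neighbors in $Y_j$. Each node of $Y_j$ has $n_{j+1}+1$
neighbors in $Z$, one for each agent with label $j+1$. Hence
\begin{equation}\label{eq:count}
|Y_j|=\frac{n_j}{n_{j+1}+1}\,|Z|\le\frac{|Z|}{2K}.
\end{equation}
A path of two edges between distinct nodes of $Z$, with colors $v$ and $u$,
exchanges the labels of $v$ and $u$, and these labels are consecutive integers.
Conversely, every such exchange is a path of two edges. All labels are in use, so
these exchanges connect all of $Z$. Thus $H$ is connected.

\medskip\noindent\textit{Step 2: the ballots.}
A ballot of agent $v$ is a set of edges of color $v$, and the blank ballot is
$\emptyset$. We identify a profile with the union of its ballots, which can be any
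set of edges of $H$. Fix $\ell_0\in Z$. For a node $a$, let $X_a$ be the set of
profiles whose set of odd-degree nodes is the symmetric difference
$\{\ell_0\}\triangle\{a\}$. The sets $X_a$ are disjoint, and they are nonempty
because $H$ is connected. Write $\mathrm{dist}(x,x')$ for the number of agents
whose ballots differ in $x$ and $x'$. We claim that, for all $\ell,\ell'\in Z$,
$x\in X_\ell$, $x'\in X_{\ell'}$ and $v\in[n]$,
\begin{equation}\label{eq:lip}
|\ell(v)-\ell'(v)|\le\mathrm{dist}(x,x').
\end{equation}

We may assume that $\ell\ne\ell'$. Let $S$ be the set of agents whose ballots
differ. The odd-degree nodes of the edge set $x\triangle x'$ are exactly $\ell$
and $\ell'$. So this set contains a path from $\ell$ to $\ell'$, and all colors on
that path lie in $S$. The path is a sequence of exchanges of consecutive labels
between members of $S$. These exchanges fix the labels of agents outside $S$, and
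they preserve the set $\ell(S)$ of labels held by $S$. The label of a member of
$S$ thus moves in unit steps within a set of at most $|S|$ integers. This proves
\eqref{eq:lip}.

\medskip\noindent\textit{Step 3: the scores.}
We extend the labels to all profiles by the formula of \citet{mcshane1934}:
\[
d_v(x):=\frac12\max\Big\{0,\ \max_{\ell'\in Z,\ x'\in X_{\ell'}}
\big(K-\ell'(v)-\mathrm{dist}(x,x')\big)\Big\}.
\]
Each $d_v$ takes values in $[0,K/2]\subseteq[0,n]$, and changes by at most
$\frac12$ when one ballot changes. So these functions form a score system. By
\eqref{eq:lip}, for $\ell\in Z$ and $x\in X_\ell$,
\begin{equation}\label{eq:levels}
d_v(x)=\frac{K-\ell(v)}{2}\qquad\text{and}\qquad\Delta(x)=\frac K2.
\end{equation}

\noindent\textit{Step 4: the loss.}
Let $p$ be impartial, and let $\bar p_v(a)$ be the average of $p_v$ over $X_a$.
Then $\sum_v\bar p_v(a)\le1$ for every node $a$. Adding or removing the edge
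between $\ell$ and $\ell^v$ is a bijection from $X_\ell$ to $X_{\ell^v}$ that
changes only the ballot of $v$. By impartiality,
$\bar p_v(\ell)=\bar p_v(\ell^v)$. The map $(\ell,v)\mapsto(\ell^v,v)$ is
injective, so \eqref{eq:count} gives
\[
\sum_{\ell\in Z}\ \sum_{v:\,\ell(v)<K}\bar p_v(\ell)
\le\sum_{j=0}^{K-1}\sum_{a\in Y_j}\sum_{v}\bar p_v(a)
\le\sum_{j=0}^{K-1}|Y_j|\le\frac{|Z|}{2}.
\]
Hence there are $\ell\in Z$ and $x\in X_\ell$ such that, at $x$, an agent with
label below $K$ is selected with probability at most $\frac12$. By
\eqref{eq:levels}, the expected score at $x$ is at most $K/4$, while
$\Delta(x)=K/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Works}\label{app:related}

\paragraph{Impartial mechanisms.}
\citet{declippel2008} studied impartiality for the division of a fixed sum.
\citet{holzman2013} studied the selection of one agent axiomatically, and showed
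that impartiality conflicts with weak unanimity requirements. They also use a
default winner, as we do in the last draw of the ladder. \citet{alon2011} began
the study of approximation guarantees. Their lower bounds, and those of
\citet{fischer2015}, compare profiles that differ in a single ballot, as ours do.
\citet{olckers2024} survey the area.

\paragraph{Stability from noise.}
Testing that an outcome is far from changing before relying on it is the idea
behind the propose-test-release method of \citet{dwork2009}. Bounds on the number
of near-maximizers under exponential noise are used in graph decompositions, for
example by \citet{miller2015}, and Proposition~\ref{prop:margin} is the analogue
for Gumbel noise. These tools give stability with high probability at each fixed
input. Impartiality must hold exactly and at all inputs, which is why we need both
the ladder and the fixed-point rule. The encoding of ballots in
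Appendix~\ref{app:general} is the standard mod-$2$ homology cover of a graph.

\end{document}
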